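\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\numberwithin{equation}{section}

\DeclareMathOperator{\com}{Com}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Perfect strong products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $H$ be finite graphs. The strong product $G\boxtimes H$ has the pairs $(g,h)$ as vertices, and two distinct pairs are adjacent if they are equal or adjacent in each coordinate. Ravindra and Parthasarathy characterized the perfect Cartesian, direct and lexicographic products in 1977, but for the strong product only partial results have been available. We give a complete characterization. If $G$ and $H$ are connected and not complete, then $G\boxtimes H$ is perfect precisely when one factor is a cograph, the other is a parity graph, and four explicit conditions on induced subgraphs hold. We also treat any number of factors, and we determine when a Kronecker product of perfect matrices is perfect and when a direct product of non-abelian groups has a perfect commuting graph.
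\end{abstract}

\maketitle

\section{Introduction}

Given a class of graphs and a graph product, a basic question is for which factors the product lies in the class. We consider this question for perfect graphs and the strong product. All our graphs are finite, simple and non-empty, and we write $x\approx y$ if the vertices $x$ and $y$ are equal or adjacent. The strong (or normal) product $G\boxtimes H$ has vertex set $V(G)\times V(H)$, with
\[
(g,h)\approx(g',h')\quad\text{if and only if}\quad g\approx g'\ \text{ and }\ h\approx h'.
\]
A graph is perfect if the clique number and the chromatic number agree on each of its induced subgraphs. The two notions have a common root in Shannon's work on zero-error capacity \cite{sha}, where $G\boxtimes H$ describes two channels used together. The factors of a perfect strong product are perfect, but the converse fails already for two paths on four vertices.

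\medskip

For the other three standard products (see \cite{hik}) the question was answered by Ravindra and Parthasarathy \cite{rp}. For instance, a lexicographic product is perfect exactly when both factors are, and a direct product is perfect exactly when one factor is bipartite or both factors are perfect and paw-free. The Cartesian product was studied further in \cite{wh}, and the weak modular product was settled by Dervovic \cite{der}. For the strong product, Ravindra \cite{rav} obtained sufficient conditions and partial characterizations in 1978. One of his results is that a strong product of two trivially perfect graphs is perfect, and Alexe and Olaru \cite{ao} later showed that such a product is strongly perfect. The absence of a general characterization is noted in the introduction of \cite{hm}, and as far as we know the problem has remained open.\footnote{The introduction of \cite{der} lists the strong product among the solved cases, citing \cite{rav}. We follow the accounts of \cite{rav} given in \cite{ao,hm}.} This paper solves it.

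\medskip

We say that a graph \emph{contains} $F$ if it has an induced subgraph isomorphic to $F$, and that it is \emph{$F$-free} otherwise. We write $P_n$, $C_n$ and $K_n$ for the path, the cycle and the complete graph on $n$ vertices, and $+$ for disjoint union. Thus $3K_1$ consists of three isolated vertices. A \emph{hole} is an induced cycle of length at least $4$, an \emph{antihole} is the complement of a hole, and a graph without holes is \emph{chordal}. We use the strong perfect graph theorem \cite{crst}: a graph is perfect if and only if it contains no hole and no antihole with an odd number of vertices.

A \emph{cograph} is a $P_4$-free graph. A \emph{parity graph} \cite{bu} is a graph in which any two induced paths with the same ends have lengths of the same parity. Cographs and bipartite graphs are parity graphs. The \emph{bull} and the \emph{net} are obtained from a triangle by attaching a pendant vertex to two, respectively three, of its vertices:
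\begin{center}
\begin{tikzpicture}[scale=.7,every node/.style={circle,fill=black,inner sep=1.6pt}]
\node (a) at (0,0) {}; \node (b) at (1.4,0) {}; \node (c) at (.7,1.1) {};
\node (a1) at (-1,-.5) {}; \node (b1) at (2.4,-.5) {};
\draw (a1)--(a)--(b)--(b1); \draw (a)--(c)--(b);
\node (d) at (6,0) {}; \node (e) at (7.4,0) {}; \node (f) at (6.7,1.1) {};
\node (d1) at (5,-.5) {}; \node (e1) at (8.4,-.5) {}; \node (f1) at (6.7,2.1) {};
\draw (d1)--(d)--(e)--(e1); \draw (d)--(f)--(e); \draw (f)--(f1);
\end{tikzpicture}
\end{center}

The components of a strong product are the products of components of the factors, so it suffices to consider connected factors. Complete factors have no effect on perfectness. The essential case is therefore the following.

\begin{thm}\label{main}
Let $G$ and $H$ be connected graphs, neither of which is complete. Then $G\boxtimes H$ is perfect if and only if, after exchanging the factors if necessary, $G$ is a cograph, $H$ is a parity graph and the following conditions hold.
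\begin{enumerate}
\item If $G$ contains $3K_1$, then $H$ is net-free.
\item If $G$ contains $P_3+K_1$, then $H$ is bull-free.
\item If $G$ contains $C_4$, then $H$ is chordal.
\item If $G$ contains $C_4+K_1$, then $H$ is $P_5$-free.
\end{enumerate}
\end{thm}

None of the four conditions can be omitted (see Remark \ref{indep}). Since $C_4+K_1$ contains $P_3+K_1$, which contains $3K_1$, and since the net contains the bull, the cograph $G$ falls into one of seven types. The table lists what the parity graph $H$ must avoid for each type.
\begin{center}
\begin{tabular}{l|c|c}
 & $G$ is $C_4$-free & $G$ contains $C_4$\\ \hline
$G$ is $3K_1$-free & nothing & holes\\
$G$ contains $3K_1$, but not $P_3+K_1$ & net & holes, net\\
$G$ contains $P_3+K_1$, but not $C_4+K_1$ & bull & holes, bull\\
$G$ contains $C_4+K_1$ & --- & holes, bull, $P_5$
\end{tabular}
\end{center}

For example, $P_3\boxtimes H$ is perfect if and only if $H$ is a parity graph. The same is known for the Cartesian product of $H$ with $K_2$ \cite{jan}. If both factors are cographs, then the conditions say only that one of them is $C_4$-free. If both are bipartite, then they say that one factor is a star, or that one is complete bipartite and the other is a tree. We claim no novelty for the case of two bipartite factors or for that of two $C_4$-free cographs (the trivially perfect graphs), for which we refer to \cite{rav}.

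\medskip

Theorem \ref{main} determines the perfect strong products with any number of factors.

\begin{thm}\label{many}
Let $G_1,\dots,G_k$ be connected graphs. Then $G_1\boxtimes\cdots\boxtimes G_k$ is perfect if and only if one of the following occurs.
\begin{enumerate}
\item All the factors are perfect, and at most one of them is not complete.
\item Exactly two factors are not complete, and they satisfy the conditions of Theorem \ref{main}.
\end{enumerate}
Moreover, if at least two factors are not complete, then the product is perfect if and only if it has no odd hole.
\end{thm}

The complement of $G\boxtimes H$ is the disjunctive product of $\overline G$ and $\overline H$, and perfectness is preserved by complementation. So the perfect disjunctive products are determined as well.

\medskip

We give two applications. A $0/1$ matrix $A$ without zero columns is called perfect if all the vertices of the polytope $\{x\geq 0\mid Ax\leq \mathbf 1\}$ are integral. Let $\Gamma(A)$ be the graph on the columns of $A$ in which two columns are adjacent if some row has a $1$ in both.

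\begin{cor}\label{kron}
Let $A$ and $B$ be perfect matrices. The Kronecker product $A\otimes B$ is perfect if and only if every pair consisting of a non-complete component of $\Gamma(A)$ and a non-complete component of $\Gamma(B)$ satisfies the conditions of Theorem \ref{main}.
\end{cor}

The commuting graph $\com(X)$ of a finite group $X$ has vertex set $X$, with two distinct elements adjacent if they commute (see \cite{cam}). Cameron asked for which groups this graph is perfect. Britnell and Gill \cite{bg} answered the question for quasisimple groups, and they showed that three non-abelian direct factors are always an obstruction. The case of two factors is as follows.

\begin{cor}\label{groups}
Let $X$ and $Y$ be non-abelian finite groups. Then $\com(X\times Y)$ is perfect if and only if $\com(X)$ and $\com(Y)$ are cographs and at least one of them is $C_4$-free.
\end{cor}

The necessity of the conditions in Theorem \ref{main} comes from explicit odd holes. For the sufficiency we use the standard description of an induced subgraph of a strong product as the intersection of two graphs. We show that an odd cycle in a parity graph determines a partition of the vertices into three parts (Lemma \ref{three}), and we then read off the obstructions from this partition.

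\section{Forbidden pairs}

If $G$ contains $G_0$ and $H$ contains $H_0$, then $G\boxtimes H$ contains $G_0\boxtimes H_0$. In this section we find the pairs $(G_0,H_0)$ responsible for odd holes.

\begin{lemma}\label{par}
If $H$ is not a parity graph, then $P_3\boxtimes H$ has an odd hole.
\end{lemma}
\begin{proof}
Let $(u,p_1,\dots,p_r,v)$ and $(u,q_1,\dots,q_s,v)$ be induced paths in $H$ with $r+s$ odd. Then $u$ and $v$ are not adjacent, so $r,s\geq1$. If $P_3=(a,c,b)$, then
\[
\big((c,u),(a,p_1),\dots,(a,p_r),(c,v),(b,q_s),\dots,(b,q_1)\big)
\]
is a hole of length $r+s+2$, because $a$ and $b$ are not adjacent.
\end{proof}

We denote by $\widehat F$ the graph obtained from $F$ by adding a vertex $c$ adjacent to all the vertices of $F$.

\begin{lemma}\label{pairs}
The product $G\boxtimes H$ has an odd hole when $(G,H)$ is one of
\[
(P_4,P_4),\quad (\widehat{3K_1},\mathrm{net}),\quad (\widehat{P_3+K_1},\mathrm{bull}),\quad (C_4,C_m)\ (m\geq4 \text{ even}),\quad (\widehat{C_4+K_1},P_5).
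\]
\end{lemma}
\begin{proof}
We label the vertices of $P_n$ and $C_n$ by $1,\dots,n$ in their natural order. The isolated vertex of $P_3+K_1$ or $C_4+K_1$ is called $e$. In each case we list the vertices of a hole in cyclic order.

\noindent a) In $P_4\boxtimes P_4$ we have the $7$-hole
\[
\big((1,2),(2,1),(3,1),(4,2),(4,3),(3,4),(2,3)\big).
\]

\noindent b) Let $l_1,l_2,l_3$ be the vertices of $3K_1$. Let the net have triangle $x_1,x_2,x_3$, with a pendant vertex $y_i$ attached to each $x_i$. We have the $9$-hole
\[
\big((c,y_1),(l_3,x_1),(l_3,x_2),(c,y_2),(l_1,x_2),(l_1,x_3),(c,y_3),(l_2,x_3),(l_2,x_1)\big).
\]

\noindent c) Let the bull be the net of b) without $y_3$. We have the $7$-hole
\[
\big((c,y_1),(1,x_1),(2,x_3),(3,x_2),(c,y_2),(e,x_2),(e,x_1)\big).
\]

\noindent d) In $C_4\boxtimes C_m$ we have the $(m+1)$-hole
\[
\big((1,1),(2,2),(3,2),(4,3),(4,4),\dots,(4,m)\big).
\]

\noindent e) In $\widehat{C_4+K_1}\boxtimes P_5$ we have the $9$-hole
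\[
\big((c,1),(1,2),(2,3),(3,3),(4,4),(c,5),(e,4),(e,3),(e,2)\big).\qedhere
\]
\end{proof}

\begin{rem}\label{indep}
In each of the last four pairs of Lemma \ref{pairs}, with $m=6$, the first graph is a connected cograph, the second is a connected parity graph but not a cograph, and exactly one of the conditions {\rm(1)--(4)} fails.
\end{rem}

We call an ordered pair of graphs $(G,H)$ \emph{admissible} if $G$ is a cograph, $H$ is a parity graph and conditions (1)--(4) of Theorem \ref{main} hold.

\begin{prop}\label{nec}
Let $G$ and $H$ be connected graphs, neither of which is complete. If $G\boxtimes H$ has no odd hole, then $(G,H)$ or $(H,G)$ is admissible.
\end{prop}
\begin{proof}
Both factors contain $P_3$, so both are parity graphs by Lemma \ref{par}. By Lemma \ref{pairs} they do not both contain $P_4$, and we may assume that $G$ is a cograph. A parity graph has no odd hole, so (3) follows from Lemma \ref{pairs}.

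The complement of a connected cograph with at least two vertices is disconnected \cite{sei}. Let $F$ be one of $3K_1$, $P_3+K_1$ and $C_4+K_1$. Since $\overline F$ is connected, a copy of $F$ in $G$ lies inside one component of $\overline G$. Any vertex of another component is adjacent in $G$ to all the vertices of this copy. Hence if $G$ contains $F$, then it contains $\widehat F$. Now (1), (2) and (4) follow from Lemma \ref{pairs}.
\end{proof}

\section{Cographs and parity graphs}

We need the following elementary property of cographs.

\begin{lemma}\label{spread}
Let $G$ be a cograph and let $C$ be a set of vertices inducing a connected subgraph. Let $u,y\notin C$ be adjacent vertices such that $u$ has no neighbour in $C$ and $y$ has a neighbour in $C$. Then $y$ is adjacent to every vertex of $C$.
\end{lemma}
\begin{proof}
Otherwise there is an edge $ab$ inside $C$ with $y$ adjacent to $a$ but not to $b$, and $(u,y,a,b)$ is an induced path.
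\end{proof}

A \emph{split} of a connected graph is a partition of its vertex set into two sets $X$ and $Y$, each with at least two elements, for which there are subsets $X_0\subseteq X$ and $Y_0\subseteq Y$ such that $x\in X$ and $y\in Y$ are adjacent exactly when $x\in X_0$ and $y\in Y_0$. Cicerone and Di Stefano \cite{cds} proved that the parity graphs are the graphs whose split decomposition has only complete and bipartite components. A complete graph with at least four vertices has a split, so their theorem gives the following.

\begin{thm}[\cite{cds}]\label{split}
A connected parity graph with at least four vertices is bipartite or has a split.
\end{thm}

\begin{lemma}\label{three}
Let $H$ be a connected parity graph and let $W$ be a closed walk of odd length in $H$. Then there are a partition $V(H)=A_1\cup A_2\cup A_3$ and subsets $F_i\subseteq A_i$ such that, whenever $i\neq j$,
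\begin{enumerate}
\item[(i)] $u\in A_i$ and $v\in A_j$ are adjacent if and only if $u\in F_i$ and $v\in F_j$;
\item[(ii)] the number of steps of $W$ between $A_i$ and $A_j$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|V(H)|$. The graph $H$ is not bipartite, so if $|V(H)|\leq3$ then $H=K_3$. In this case we take the three singletons as the sets $A_i=F_i$. The number of steps of $W$ incident with any given vertex is even, so the three numbers in (ii) have the same parity. Their sum is odd, so they are all odd.

Now let $|V(H)|\geq4$. By Theorem \ref{split} there is a split $(X,Y)$, with subsets $X_0$ and $Y_0$ as above. These subsets are non-empty since $H$ is connected. The number of steps of $W$ between $X$ and $Y$ is even, so by symmetry we may assume that the number of steps inside $X$ is odd.

Choose $y\in Y_0$ and let $H'$ be the subgraph induced by $X\cup\{y\}$. This is also the graph obtained by identifying all the vertices of $Y$ with $y$, so it is a connected parity graph with fewer vertices than $H$. Making this identification in $W$ and discarding the steps inside $Y$, we obtain a closed walk $W'$ of odd length in $H'$.

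Let $A_i'$ and $F_i'$ be the sets given by induction for $H'$ and $W'$, numbered so that $y\in A_1'$. Put
\[
A_1=A_1'\cup Y,\qquad
F_1=\begin{cases}F_1'\cup Y_0&\text{if }y\in F_1',\\ F_1'&\text{otherwise,}\end{cases}
\]
and put $A_i=A_i'$, $F_i=F_i'$ for $i=2,3$. A vertex $u\in Y$ is adjacent to a vertex $v\in A_2\cup A_3$ if and only if $u\in Y_0$ and $y$ is adjacent to $v$. This gives (i). The numbers of steps between distinct parts are the same for $W$ and $W'$, which gives (ii).
\end{proof}

\section{Holes and antiholes}

The main work of this section is the proof of the following statement.

\begin{prop}\label{inter}
Let $(G,H)$ be an admissible pair of graphs on the same vertex set $V$, and let $Z$ be the graph on $V$ with edge set $E(G)\cap E(H)$. Then $Z$ is neither a cycle of odd length at least $5$ nor the complement of such a cycle.
\end{prop}

Since $C_5$ is self-complementary, for complements it is enough to consider lengths at least $7$.

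\subsection{Antiholes}

\begin{lemma}\label{anti}
Under the assumptions of Proposition \ref{inter}, $Z$ is not the complement of a cycle of length $n\geq7$.
\end{lemma}
\begin{proof}
Suppose that $V=\{z_1,\dots,z_n\}$ and that the non-edges of $Z$ are the pairs $e_i=\{z_i,z_{i+1}\}$, with indices modulo $n$. Each $e_i$ is a non-edge of $G$ or of $H$, and all the other pairs are edges of both graphs.

By (3), one of the two graphs is $C_4$-free. Call it $L$, and call the other one $L'$. If $e_i$ and $e_j$ are non-edges of $L$, then $i$ and $j$ are at cyclic distance at most $2$, since otherwise $e_i\cup e_j$ induces $C_4$ in $L$. As $n\geq7$, the indices of the non-edges of $L$ lie among three consecutive residues. The remaining $n-3\geq4$ pairs $e_i$ are non-edges of $L'$, so we may assume that $e_1,\dots,e_4$ are non-edges of $L'$. Then $(z_2,z_5,z_3)$ and $(z_2,z_4,z_1,z_3)$ are induced paths in $L'$. This is impossible, because both $G$ and $H$ are parity graphs.
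\end{proof}

\subsection{Holes}

Throughout this subsection we keep the assumptions of Proposition \ref{inter}, and we suppose that $Z$ is a cycle of odd length at least $5$. An \emph{arc} is a path in $Z$, and two vertices are \emph{consecutive} if they are adjacent in $Z$. Consecutive vertices are adjacent in both $G$ and $H$, while
\begin{equation}\label{star}
\text{non-consecutive vertices are adjacent in at most one of $G$ and $H$.}
\end{equation}

\begin{lemma}\label{cross}
There is no arc $(w,x,x',w')$ such that $wx'$ and $xw'$ are both edges of $H$.
\end{lemma}
\begin{proof}
Suppose that there is such an arc, and let $C=\{w,x,x',w'\}$. By \eqref{star}, $wx'$ and $xw'$ are not edges of $G$. Since $G$ is $P_4$-free, $ww'$ is an edge of $G$, and so $C$ induces $C_4$ in $G$. It follows from (3) that $H$ is chordal. Moreover $w$ and $w'$ are not consecutive, so by \eqref{star} they are not adjacent in $H$.

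Let $S$ be the set of common neighbours of $w$ and $w'$ in $H$. Thus $x,x'\in S$. We claim that $w$ and $w'$ lie in different components of $H-S$. Otherwise there is an induced path $(v_0,\dots,v_k)$ from $w$ to $w'$ in $H-S$, and $k\geq3$ by the definition of $S$. The vertex $x$ is adjacent to both ends of this path and $H$ is chordal, so $x$ is adjacent to every $v_i$. Then $(v_0,x,v_3)$ and $(v_0,v_1,v_2,v_3)$ are induced paths of different parity, a contradiction. So let $K$ and $K'$ be the distinct components of $H-S$ containing $w$ and $w'$ respectively.

Follow $Z$ from $w'$ to $w$, avoiding $x$ and $x'$. By the claim we meet $S$ on the way. Let $u$ be the first vertex of $S$ that we meet, and let $R$ be the arc traversed from $w'$ to $u$. Then $u\notin C$, and all the vertices of $R$ other than $u$ lie in $K'$.

In $H$, the vertex $u$ is adjacent to $x$ and to $x'$, since otherwise $(w,u,w',x)$ or $(w,u,w',x')$ would be a hole. It is consecutive to neither, so in $G$ it is adjacent to neither. If $u$ were adjacent to $w'$ in $G$, then $(u,w',x',x)$ would be an induced path in $G$. The same argument applies to $w$. Hence $u$ has no neighbour in $C$ in the graph $G$, and $G$ contains $C_4+K_1$.

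The vertices of $R$ induce a connected cograph in $G$, so some vertex $y$ of $R$ is adjacent in $G$ to both $u$ and $w'$. We have $y\in K'$ and $y\notin C$. By Lemma \ref{spread}, $y$ is adjacent in $G$ to all the vertices of $C$. Since $y$ is not consecutive to $x$, it follows from \eqref{star} that $y$ is not adjacent to $x$ in $H$. Thus, in $H$, the component $K'$ contains both a neighbour $w'$ and a non-neighbour $y$ of $x$. Consequently it contains an edge $p'q'$ with $x$ adjacent to $p'$ but not to $q'$.

Repeat the argument, following $Z$ from $w$ to $w'$. We obtain a vertex of $K$ which is adjacent in $G$ to all the vertices of $C$, and which is therefore not adjacent to $x$ in $H$. So $K$ contains an edge $pq$ of $H$ with $x$ adjacent to $p$ but not to $q$. Now $(q,p,x,p',q')$ is an induced path in $H$, which contradicts (4).
\end{proof}

A \emph{module} of $H$ is a set $M\subseteq V$ such that every vertex outside $M$ is adjacent in $H$ either to all the vertices of $M$ or to none of them.

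\begin{lemma}\label{module}
If $M$ is a module of $H$ and $|V\setminus M|\geq2$, then $M$ does not contain two consecutive vertices.
\end{lemma}
\begin{proof}
Suppose that $(x_1,\dots,x_k)$ is a maximal arc inside $M$ with $k\geq2$. Let $w$ and $w'$ be the vertices that precede and follow it on $Z$. They are distinct because $|V\setminus M|\geq2$, and they are adjacent in $H$ to every $x_i$ because $M$ is a module. By Lemma \ref{cross} we have $k\geq3$.

By \eqref{star}, the only $x_i$ adjacent in $G$ to $w$ is $x_1$, and the only one adjacent in $G$ to $w'$ is $x_k$. Lemma \ref{spread}, applied with $u=w$, $y=x_1$ and $C=\{x_2,\dots,x_k\}$, shows that $x_1x_k$ is an edge of $G$. The path $(w,x_1,x_k,w')$ of $G$ cannot be induced, so $ww'$ is an edge of $G$. But then $(x_2,x_1,w,w')$ is an induced path in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inter}]
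By Lemma \ref{anti}, we only have to exclude that $Z$ is a cycle of odd length at least $5$. Suppose that it is. Then $H$ is connected, and we apply Lemma \ref{three} with $W=Z$ to obtain sets $A_i$ and $F_i$. By (ii), any two parts are joined by an edge of $Z$. In particular every $F_i$ is non-empty.

Call $A_i$ \emph{deep} if $A_i\neq F_i$. By (i), any union of parts which are not deep is a module of $H$.

Suppose that $A_i$ is deep, and take a maximal arc inside $A_i$ through a vertex of $A_i\setminus F_i$. Each end of this arc is consecutive to a vertex outside $A_i$, so it lies in $F_i$. It follows that the arc has two distinct ends $p_i,q_i\in F_i$, and that each of them is consecutive to exactly one vertex outside $A_i$. It also follows that some $f_i\in F_i$ is adjacent in $H$ to some $d_i\in A_i\setminus F_i$. By (i), the vertex $d_i$ has no neighbour in $H$ outside $A_i$. We distinguish three cases.

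\smallskip
\noindent a) At most one part is deep. Say $A_2$ and $A_3$ are not deep. Then $A_2\cup A_3$ is a module containing two consecutive vertices, so $|A_1|=1$ by Lemma \ref{module}. Hence $A_1$ is not deep either, and the same argument gives $|A_2|=|A_3|=1$. This contradicts $|V|\geq5$.

\smallskip
\noindent b) Exactly two parts are deep, say $A_1$ and $A_2$. The vertices $f_1,d_1,f_2,d_2$, together with any vertex of $F_3$, induce a bull in $H$. By Lemma \ref{module} applied to $A_3$, both neighbours on $Z$ of any vertex of $A_3$ lie in $F_1\cup F_2$. The number of edges of $Z$ between $A_3$ and $A_1$ is odd, so there is an arc $(x,z,y)$ with $x\in F_1$, $z\in A_3$ and $y\in F_2$. Since $xy$ is an edge of $H$, this arc is an induced path in $G$.

Choose $t\in\{p_1,q_1\}$ with $t\neq x$. In $H$, the vertex $t$ is adjacent to $z$ and to $y$. It is not consecutive to $z$. It is not consecutive to $y$ either, since otherwise the arc $(x,z,y,t)$ would contradict Lemma \ref{cross}. By \eqref{star}, $t$ is adjacent in $G$ to neither $z$ nor $y$. If it were adjacent in $G$ to $x$, then $(t,x,z,y)$ would be an induced path in $G$. So $\{x,z,y,t\}$ induces $P_3+K_1$ in $G$, which contradicts (2).

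\smallskip
\noindent c) All three parts are deep. The vertices $f_i,d_i$, for $1\leq i\leq3$, induce a net in $H$. Consider the graph on the six vertices $p_i,q_i$ whose edges are the three pairs $p_iq_i$ and the pairs of consecutive vertices lying in different parts. Its edge set is a union of two matchings, so it is bipartite. A colour class of a proper $2$-colouring consists of one vertex $t_i\in\{p_i,q_i\}$ for each $i$, and no two of $t_1,t_2,t_3$ are consecutive. These three vertices are pairwise adjacent in $H$ by (i). By \eqref{star} they induce $3K_1$ in $G$, which contradicts (1).
\end{proof}

\subsection{The product of two graphs}

Two distinct vertices are \emph{twins} if they have the same closed neighbourhood. Paths with at least three vertices, holes, antiholes and all the graphs named in conditions (1)--(4) have no twins.

\begin{proof}[Proof of Theorem \ref{main}]
If $G\boxtimes H$ is perfect, then it has no odd hole, and Proposition \ref{nec} applies.

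Conversely, let $(G,H)$ be admissible and let $Z$ be an induced subgraph of $G\boxtimes H$. Define graphs $G_Z$ and $H_Z$ on $V(Z)$ as follows: two distinct vertices $(g,h)$ and $(g',h')$ are adjacent in $G_Z$ if $g\approx g'$, and in $H_Z$ if $h\approx h'$. Then $E(Z)=E(G_Z)\cap E(H_Z)$.

Two vertices with the same first coordinate are twins in $G_Z$. Hence the first projection maps every induced subgraph of $G_Z$ without twins isomorphically onto an induced subgraph of $G$. The same holds for the second projection, $H_Z$ and $H$. In particular $G_Z$ is a cograph. Also $H_Z$ is a parity graph, since two induced paths joining the same non-adjacent vertices project to induced paths of the same lengths with common ends. For the same reason, conditions (1)--(4) pass from $(G,H)$ to $(G_Z,H_Z)$.

So $(G_Z,H_Z)$ is admissible, and by Proposition \ref{inter} the subgraph $Z$ is neither an odd hole nor an odd antihole. By the strong perfect graph theorem, $G\boxtimes H$ is perfect.
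\end{proof}

\section{Other products}

\begin{rem}\label{dom}
A parity graph with a vertex $c$ adjacent to all the others is a cograph. Indeed, an induced path $(v_0,v_1,v_2,v_3)$ cannot contain $c$, and then $(v_0,c,v_3)$ is an induced path of the opposite parity.
\end{rem}

\begin{proof}[Proof of Theorem \ref{many}]
In $K_n\boxtimes H$, vertices with the same second coordinate are twins. So this graph has an odd hole, or an odd antihole, if and only if $H$ has one. We may therefore discard the complete factors. If at most one factor remains, there is nothing more to prove. If two remain, the statements follow from Theorem \ref{main} and Proposition \ref{nec}.

If at least three remain, then the product contains $P_3\boxtimes(P_3\boxtimes P_3)$. In $P_3\boxtimes P_3$ the vertex $(2,2)$ is adjacent to all the others, and $((1,1),(2,1),(3,2),(3,3))$ is an induced path. By Remark \ref{dom} this graph is not a parity graph, so the product has an odd hole by Lemma \ref{par}.
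\end{proof}

\begin{proof}[Proof of Corollary \ref{kron}]
By a theorem of Chv\'atal \cite{chv}, a $0/1$ matrix $A$ without zero columns is perfect if and only if $\Gamma(A)$ is perfect and every clique of $\Gamma(A)$ lies in the support of a row. The support of a row of $A\otimes B$ is the product of the supports of a row of $A$ and a row of $B$. Hence $\Gamma(A\otimes B)=\Gamma(A)\boxtimes\Gamma(B)$. The projections of a clique of this graph are cliques of the factors, so every clique lies in the support of a row of $A\otimes B$. Thus $A\otimes B$ is perfect if and only if $\Gamma(A)\boxtimes\Gamma(B)$ is perfect, and we apply Theorem \ref{many} to each component.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
We have $\com(X\times Y)=\com(X)\boxtimes\com(Y)$. Neither factor is complete, and in each of them the identity is adjacent to all the other vertices. If the product is perfect, then both factors are parity graphs by Theorem \ref{main}, so both are cographs by Remark \ref{dom}. By (3), one of them is $C_4$-free.

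Conversely, suppose that both are cographs and that $\com(Y)$ is $C_4$-free. The net, the bull, $P_5$ and all the holes of length at least $5$ contain $P_4$. So $(\com(X),\com(Y))$ is admissible, and the product is perfect.
\end{proof}

\end{document}
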